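\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bB}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sS}{\mathscr S}

\begin{document}

\title{Sharp $L^p$ Theory for Super-parabolic Backward Stochastic Partial Differential Equations in the Full Range $1<p<\infty$}
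\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove maximal $L^q(H^n_p)$ regularity, for all $p,q\in(1,\infty)$ and $n\in\bR$, for semi-linear super-parabolic backward stochastic partial differential equations with random and space-dependent coefficients. In the case $p=q$, $n=0$, both leading coefficients may be of class VMO when $p\le2$. When $p>2$, the coefficient $\sigma$ of the gradient of the second unknown is taken H\"older continuous of order $1-2/p$, and no weaker modulus of continuity suffices. For $p>d+2$, deterministic coefficients and $\sigma=\sigma(x)$, we obtain a necessary and sufficient condition on $\sigma$.
\end{abstract}

\section{Introduction}

Backward stochastic partial differential equations (BSPDEs) are the adjoint equations of filtering and of controlled stochastic PDEs (Bensoussan \cite{Ben}, Zhou \cite{Zhou}). They also describe the value function of control problems with random coefficients (Peng \cite{Peng}). Our subject is the Cauchy problem
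\begin{equation}\label{eq}
\left\{\begin{aligned}
-du&=\big[a^{ij}u_{x^ix^j}+\sigma^{il}v^l_{x^i}+\nu^lv^l+F(u,v,t,x)\big]dt-v^l\,dW^l_t
\quad\text{in }[0,T]\times\bR^d,\\
u(T,x)&=G(x),
\end{aligned}\right.
\end{equation}
where $a,\sigma,\nu$ depend on $(\omega,t,x)$ and repeated indices are summed. We abbreviate the sums to $au_{xx}$, $\sigma v_x$, $\nu v$ and $v\,dW$.

For the $L^2$ theory of \eqref{eq}, see \cite{DM,HP,Zhou}. The $L^p$ theory was begun by Du, Qiu and Tang \cite{DQT}. By duality with Krylov's theory of forward equations \cite{Kr99}, they showed that $u$ gains two derivatives over $F$ when $1<p\le2$ and $a,\sigma$ are uniformly continuous in $x$ \cite[Theorem 5.5]{DQT}. For $p>2$ they treated only the case where $\sigma$ is independent of $x$, so that a random translation removes the term $\sigma v_x$. Du, Tang and Zhang \cite{DTZ} obtained Sobolev estimates for $p\ge2$ which allow degenerate equations, but need two bounded derivatives of $a,\sigma$ and give no gain of derivatives. H\"older estimates are due to Tang and Wei \cite{TW}. Very recently Li, Tang and Ye \cite{LTY} proved a $C^{2+\alpha}$ estimate on the torus, uniform in $(\omega,t)$, for $a\in C^\alpha$ and $\sigma,\nu\in C^{1+\alpha}$, and showed that the exponent $1+\alpha$ is sharp. Maximal $L^p$ regularity for $2<p<\infty$ and space-dependent $\sigma$ seems to have remained open.

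In this paper we settle that case, and find that the answer is governed by the number $1-2/p$. Let the equation be super-parabolic, and let $a$ have vanishing mean oscillation (VMO) in $x$, uniformly in $(\omega,t)$. In their simplest form our results are the following.

\begin{itemize}
\item[(a)] If $p>2$ and $\sigma,\nu$ are bounded in $C^{1-2/p}(\bR^d)$, then \eqref{eq} is uniquely solvable and
\begin{multline}\label{intro}
E\sup_{t\le T}\|u(t)\|^p_{B^{2-2/p}_{p,p}}+E\int_0^T\|u(t)\|^p_{W^{2,p}}dt
+E\int_{\bR^d}\Big(\int_0^T(|v|^2+|v_x|^2)\,dt\Big)^{p/2}dx\\
\le C\Big(E\|G\|^p_{B^{2-2/p}_{p,p}}+E\int_0^T\|F(0,0,t,\cdot)\|^p_{L^p}dt\Big).
\end{multline}
\item[(b)] Assertion (a) fails if the H\"older modulus is replaced by any concave modulus $\kappa$ with $\limsup_{s\downarrow0}\kappa(s)/s^{1-2/p}=\infty$. In particular, \cite[Theorem 5.5]{DQT} does not extend to any $p>2$ under its own hypotheses.
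\item[(c)] Let the coefficients be deterministic, $\sigma=\sigma(x)$, $\nu=0$ and $p>d+2$. Then the $W^{2,p}$ estimate holds if and only if $\sigma$ belongs to $B^{1-2/p}_{p,\infty}$ uniformly locally. This condition is necessary for every $p>2$.
\item[(d)] If $1<p\le2$, it is enough that $\sigma$ be VMO. Here too the terminal value may be taken in the trace space $L^p(\Omega;B^{2-2/p}_{p,p})$.
\end{itemize}
The main result, Theorem \ref{main}, covers the spaces $L^q(\Omega\times(0,T);H^n_p)$ for all $p,q\in(1,\infty)$ and $n\in\bR$. There the threshold $1-2/p$ becomes $n+1-2/\max\{2,p,q\}$.

The work closest to ours in method is \cite{LTY}, which formally corresponds to $p=q=\infty$. Three of our devices appear there: the $j$th dyadic block of $v$ is measured in $L^2$ over time windows of length $4^{-j}$; the coefficients are frozen and a stochastic integrating factor is used in Fourier space; and each unknown is estimated in terms of the other. For forward equations, local square averages were used to pass the exponent $2$ by Auscher, van Neerven and Portal \cite{ANP}, and a VMO matrix $a$ with continuous $\sigma$ was treated by Krylov \cite{Kr09}. The new ingredients here are a scale of spaces for $v$ with finite exponents, the endpoint product estimate in that scale (Lemmas \ref{core} and \ref{comm2}), and a family of explicit solutions which detects the regularity of an individual $\sigma$.

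Section 2 contains the function spaces and the tools from harmonic analysis. Section 3 gives three estimates for Banach space-valued BSDEs, and Section 4 defines the space of solutions. In Section 5 we treat space-invariant coefficients and then prove the main theorem. Section 6 deals with sharpness, and with drifts that are nonlinear in $v$ when $p>2$.

\section{Preliminaries}

Let $W$ be an $m$-dimensional Brownian motion and $\{\sF_t\}$ its augmented filtration. We use the martingale representation property but never the triviality of $\sF_0$, so our results apply equally on subintervals of $[0,T]$. Processes on $[0,T]$ are extended by zero to $t\in\bR$. In Sections 2--5, constants depend on $T$ only through an upper bound for it. We fix
\[
p,q\in(1,\infty),\qquad n\in\bR,\qquad 1<r<\min\{2,p,q\},\qquad
\theta:=1-\frac{2}{\max\{2,p,q\}}.
\]
A prime on an exponent denotes the conjugate exponent. The norms of $L^p(\bR^d)$ and of the Bessel potential space $H^n_p$ are $\|\cdot\|_p$ and $\|\cdot\|_{n,p}$, and $\sS$ is the Schwartz space.

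Take a smooth radial $\chi$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. For $j\ge0$ let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$. Put $P_0=S_0$, $P_j=S_j-S_{j-1}$ and $\tilde P_j=\sum_{|k-j|\le2}P_k$, and let $\psi_j$ be the kernel of $P_j$. For the letters $u,v,w,f,G$, a subscript $j$ or $k$ denotes a block: $w_j=P_jw$. The Besov norm is $\|w\|_{B^\beta_{p,q}}=\|(2^{j\beta}\|w_j\|_p)\|_{\ell^q}$; see \cite{Tr}. For $1\le p_0\le\infty$ and $\beta>0$, the uniformly local Besov space $\cB^\beta_{p_0}$ is defined by
\[
\|b\|_{\cB^\beta_{p_0}}:=\sup_{j\ge0}\ \sup_{y\in\bR^d}2^{j\beta}\|P_jb\|_{L^{p_0}(y+[0,1]^d)}<\infty .
\]
Thus $\cB^\beta_\infty$ is the H\"older space $C^\beta$ when $\beta$ is not an integer.

Let $M_t$ and $M_x$ be the Hardy--Littlewood maximal operators in $t$ and $x$, and put $\phi_j(x)=2^{jd}(1+2^j|x|)^{-d-1}$. Then
\begin{equation}\label{phi}
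\phi_j*|g|(y)\le(1+2^j|x-y|)^{d+1}\phi_j*|g|(x),\qquad \phi_j*|g|\le CM_xg .
\end{equation}
Since $w_j=S_{j+1}w_j$, we also have
\begin{equation}\label{bern}
|D^lw_j|\le C2^{jl}\phi_j*|w_j|,\qquad l=0,1,2.
\end{equation}

For measurable fields on $\Omega\times\bR\times\bR^d$ we use the norms
\[
\|(g_j)\|_X:=\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_{L^q(\Omega\times\bR;L^p)},\qquad
[g]_\rho:=\Big\|\Big(\int_0^T|g|^\rho dt\Big)^{1/\rho}\Big\|_{L^q(\Omega;L^p)} .
\]
In $\|\cdot\|_X$, a single field counts as a sequence with one term. We rely on the following known results.

\begin{itemize}
\item \emph{Maximal inequality} \cite{FS,RdF}. The operators $M_t,M_x$ are bounded on $L^{q_1}(\bR;L^{p_1}(\bR^d;\ell^{r_1}))$ for $p_1,q_1,r_1\in(1,\infty)$. Hence $M_t$, $M_x$ and $g\mapsto(M_t|g|^r)^{1/r}$ are bounded on $X$.
\item \emph{It\^o isomorphism} \cite{NVW}. Let $U$ be $L^p(\bR^d)$ or $L^p(\bR^d;\ell^2)$, and let $g$ be a predictable field with $(\int_0^T|g|^2dt)^{1/2}\in L^q(\Omega;U)$, the integral being taken pointwise. Then $\int g\,dW$ is a continuous $U$-valued martingale, and the $L^q(\Omega;U)$ norms of $\int_0^Tg\,dW$ and $(\int_0^T|g|^2dt)^{1/2}$ are equivalent.
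\item \emph{Commutator theorem} \cite{CRW,Gr}. If $K$ is a Calder\'on--Zygmund operator and $[K,b]w:=K(bw)-bKw$, then $\|[K,b]w\|_p\le C\|b\|_{BMO}\|w\|_p$. Here $C$ depends only on $d,p$ and the Calder\'on--Zygmund constants of $K$. Applying this to the finite sums $\sum\pm P_j$ and using Khintchine's inequality, we get
\begin{equation}\label{crw}
\|([P_j,b]w)_j\|_{L^p(\ell^2)}\le C\|b\|_{BMO}\|w\|_p .
\end{equation}
\end{itemize}

We next introduce the time averages
\[
A^h_\rho g(t):=\Big(\frac1h\int_t^{t+h}|g(s)|^\rho ds\Big)^{1/\rho},\qquad
A_j:=A_2^{4^{-j}},\qquad \tilde A_j:=A_r^{4^{-j}} .
\]
They increase with $\rho$, and $A^h_\rho(\phi_j*|g|)\le\phi_j*A^h_\rho g$ by Minkowski's inequality.

\begin{lem}\label{av}
(i) For $1\le\rho\le2$, $h>0$ and $c\ge0$,
\[
\Big(\frac1h\int_\bR e^{-c\rho|s-t|/h}|g(s)|^\rho ds\Big)^{1/\rho}
\le\frac{C}{h}\int_\bR e^{-c|s-t|/h}A^h_\rho g(s)\,ds .
\]
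If $c>0$, the right side is at most $CM_tA^h_\rho g(t)$. The constants depend only on $c$.

(ii) If $j\le k+3$, then $\|\tilde A_jg\|_X\le C\|A_kg\|_X$.

(iii) For $c>0$, $g\in L^q(\bR)$ and $(c_j)\in\ell^q$,
\[
\sum_j\Big(4^{j/q'}\!\int_\bR e^{-c4^j|s|}|g(s)|\,ds\Big)^q\le C\|g\|^q_{L^q},\qquad
\int_\bR\Big(\sum_j4^{j/q}e^{-c4^j|s|}|c_j|\Big)^qds\le C\sum_j|c_j|^q .
\]
\end{lem}

\begin{proof}
(i) Cut $\bR$ into intervals $I$ of length $h/2$. We have $(h^{-1}\int_I|g|^\rho)^{1/\rho}\le A^h_\rho g(s)$ for every $s\in I-h/2$. Average over $s$ and sum over $I$, using $\ell^1\subset\ell^\rho$.

(ii) By Fubini's theorem, $\int_t^{t+4^{-j}}|g|^r\le\int_{t-4^{-k}}^{t+4^{-j}}(\tilde A_kg)^r$. Hence $(\tilde A_jg)^r\le CM_t\big((A_kg)^r\big)$.

(iii) Take $0<\delta<1/q'$. By H\"older's inequality the $j$th term of the first sum is at most $C\int e^{-c4^j|s|}(4^j|s|)^{\delta q}|g(s)|^qds$, and the sum over $j$ of these weights is bounded. The second inequality is dual to the first one with $q'$ in place of $q$.
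\end{proof}

\begin{defn}
The spaces $\bH^n$, $\bV^n$ and $\bY^n$ consist of the predictable $\sS'$-valued processes $w$ on $[0,T]$, scalar or vector-valued, for which the respective norm is finite:
\[
\|w\|_{\bH^n}=\|(2^{jn}w_j)\|_X,\qquad
\|w\|_{\bV^n}=\|(2^{jn}A_jw_j)\|_X,\qquad
\|w\|_{\bY^n}=\|(2^{jn}\tilde A_jw_j)\|_X .
\]
We also put $\bB^{n+2}=L^q(\Omega,\sF_T;B^{n+2-2/q}_{p,q})$. Subscripts $p,q$ are added when needed.
\end{defn}

By the Littlewood--Paley theorem, $\bH^n$ is the usual space of predictable elements of $L^q(\Omega\times(0,T);H^n_p)$. Lemma \ref{av}(iii) and $\ell^1\subset\ell^2$ give
\begin{equation}\label{term}
\big\|\big(2^{j(n+2)}e^{-c4^j|T-t|}\phi_j*|G_j|\big)\big\|_X\le C\|G\|_{\bB^{n+2}} .
\end{equation}

An \emph{elementary process} is a finite sum of terms $1_A1_{(s_1,s_2]}(t)\vf(x)$ with $A\in\sF_{s_1}$ and $\vf\in\sS$. An \emph{elementary terminal value} is a finite sum of terms $1_A\vf(x)$ with $A\in\sF_T$; these are dense in $\bB^{n+2}$. The following range of exponents has a special role:
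\begin{equation}\label{low}
p\le2\ \text{ and }\ q<2,\qquad\text{or}\qquad p=q=2 .
\end{equation}

\begin{lem}\label{spaces}
(i) The spaces $\bH^n$ and $\bV^n$ are continuously embedded in $\bY^n$, and $\|w_x\|_{\bV^n}\le C\|w\|_{\bV^{n+1}}$. In each of the three spaces $S_Nw\to w$ as $N\to\infty$.

(ii) We have $[w_j]_2\le C2^{j(2-n)}\|w\|_{\bV^n}$ and $[w_j]_r\le C2^{j(2-n)}\|w\|_{\bY^n}$. Conversely, $\|A_jg\|_X\le C2^j[g]_2$ and $\|\tilde A_jg\|_X\le C4^j[g]_r$ for fields $g$ on $[0,T]$.

(iii) The spaces $\bV^n$ and $\bY^n$ are complete, and the elementary processes are dense in $\bY^n$.

(iv) Under \eqref{low}, $\|w\|_{\bH^n}\le C\|w\|_{\bV^n}$. For $p=q=2$ the two norms are equal.

(v) If $p=q\ge2$, then $[w]_2\le C\|w\|_{\bV^0}$.
\end{lem}

\begin{proof}
(i) Use \eqref{bern} and the maximal inequality. For the last assertion, note that $P_j(w-S_Nw)$ vanishes for $j<N$ and is bounded by $C\phi_j*|w_j|$ for $j\ge N$.

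(ii) The first two bounds follow from Lemma \ref{av}(i) with $c=0$, since the averages vanish outside $[-1,T]$. The other two are immediate.

(iii) For $\vf\in\sS$ we have $(w,\vf)=\sum_j(w_j,\tilde P_j\vf)$, so that
\[
|(w(t),\vf)|\le C(\vf)\sum_j2^{j(n-3)}\int_{\bR^d}|w_j(t,x)|(1+|x|)^{-d}dx .
\]
By (ii), the sum has $L^1(\Omega\times(0,T))$ norm at most $C\|w\|_{\bY^n}$. Hence an absolutely convergent series in $\bY^n$ or $\bV^n$ converges in $\sS'$ for a.e.\ $(\omega,t)$. By Fatou's lemma it converges in norm.

For the density, approximate $S_Nw$ in the norm $[\cdot]_r$ by elementary processes, which is possible by the monotone class theorem. Then apply $S_{N+1}$ and use (i) and (ii).

(iv) Note that $\int_\bR A^h_1g\,dt=\int_\bR|g|\,dt$. This proves the case $p=q=2$. It also gives, for any sequence $(g_j)$,
\[
\sum_jE\iint|w_jg_j|\,dxdt\le\sum_jE\iint A_jw_j\,A_jg_j\,dxdt .
\]
It therefore suffices to bound $(g_j)\mapsto(A_jg_j)$ on $L^{q'}(\Omega\times\bR;L^{p'}(\ell^2))$. For $\zeta\ge0$,
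\[
\sum_j\int_\bR(A_jg_j)^2\zeta\,dt\le2\int_\bR\sum_j|g_j|^2M_t\zeta\,dt .
\]
The dual of $L^{q'/2}(L^{p'/2})$ has exponents $q/(2-q)\in(1,\infty)$ and $p/(2-p)\in(1,\infty]$. The operator $M_t$ is bounded on it; for the inner exponent $\infty$ this is the scalar maximal theorem. The bound follows.

(v) We have $\sum_j\int|w_j|^2dt=\int_{-1}^T\sum_j(A_jw_j)^2dt$. Apply the Littlewood--Paley theorem for $L^2(0,T)$-valued functions, and then H\"older's inequality in $t$.
\end{proof}

\section{Estimates for Banach space-valued BSDEs}

Throughout this section $(u,v,f,G)\in\bH^{n+2}\times\bV^{n+1}\times\bY^n\times\bB^{n+2}$ satisfies
\begin{equation}\label{bsde}
-du=f\,dt-v\,dW,\qquad u(T)=G .
\end{equation}
This means that, for every $\vf\in\sS$ and a.e.\ $(\omega,t)$,
\begin{equation}\label{weak}
(u(t),\vf)=(G,\vf)+\int_t^T(f(s),\vf)\,ds-\int_t^T(v(s),\vf)\,dW_s .
\end{equation}
The integrals exist, because Lemma \ref{spaces}(ii) and the rapid decay of $\|\tilde P_j\vf\|_{p'}$ give
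\begin{equation}\label{pair}
\|(f,\vf)\|_{L^q(\Omega;L^r(0,T))}+\|(v,\vf)\|_{L^q(\Omega;L^2(0,T))}
\le C(\vf)\big(\|f\|_{\bY^n}+\|v\|_{\bV^{n+1}}\big).
\end{equation}

Taking $\vf=\psi_j(x-\cdot)$, we see that $u_j$ has the continuous adapted $L^p$-valued version $G_j+\int_t^Tf_j\,ds-\int_t^Tv_j\,dW$. We always use this version. For $h>0$ and $-\infty<t\le T$ put
\[
Z^h_j(t):=e^{-(T-t)/h}G_j+\int_t^Te^{-(s-t)/h}\big(f_j+h^{-1}u_j\big)(s)\,ds .
\]
It\^o's formula gives
\begin{equation}\label{Z}
Z_j^h(t)-\int_{t\vee0}^Te^{-(s-t)/h}v_j(s)\,dW_s=e^{(t\wedge0)/h}u_j(t\vee0)=E[Z^h_j(t)\,|\,\sF_{t\vee0}] .
\end{equation}

\begin{lem}\label{trace}
The process $u$ has a version with continuous paths in $B^{n+2-2/q}_{p,q}$, and
\[
\Big(E\sup_{t\le T}\|u(t)\|^q_{B^{n+2-2/q}_{p,q}}\Big)^{1/q}
\le C\big(\|u\|_{\bH^{n+2}}+\|f\|_{\bY^n}+\|G\|_{\bB^{n+2}}\big).
\]
For this version, \eqref{weak} holds almost surely for all $t$.
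\end{lem}

\begin{proof}
Put $\beta=n+2-2/q$ and
\[
g_J(s)=\sup_{j\ge J}2^{jn}\big(\|\tilde A_jf_j(s)\|_p+4^j\|u_j(s)\|_p\big).
\]
With $h=4^{-j}$, Lemma \ref{av}(i) gives
\[
2^{j\beta}\|Z^h_j(t)\|_p\le2^{j\beta}\|G_j\|_p+C4^{j/q'}\int_\bR e^{-4^j|s-t|}g_J(s)\,ds,\qquad j\ge J .
\]
By Lemma \ref{av}(iii) and \eqref{Z},
\[
\big\|(2^{j\beta}\|u_j(t)\|_p)_{j\ge J}\big\|_{\ell^q}\le E[\Theta_J|\sF_t],\qquad
\Theta_J:=\big\|(2^{j\beta}\|G_j\|_p)_{j\ge J}\big\|_{\ell^q}+C\|g_J\|_{L^q(\bR)} .
\]
The left side is lower semicontinuous in $t$, so Doob's inequality bounds the $L^q(\Omega)$ norm of its supremum by $C\|\Theta_J\|_{L^q(\Omega)}$. The case $J=0$ is the estimate. Since $\Theta_J\to0$ in $L^q(\Omega)$, the series $\sum u_j$ converges in $L^q(\Omega;C([0,T];B^\beta_{p,q}))$.
\end{proof}

The next lemma controls $v$ by $u$. The drift is allowed to contain a term as large as $v_x$.

\begin{lem}\label{vest}
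Suppose that $|f_j|\le K2^j\phi_j*|v_j|+g_j$ for all $j\ge J$, where $g_j\ge0$. Then
\[
\|(2^{j(n+1)}A_jv_j)_{j\ge J}\|_X\le C\Big(\|G\|_{\bB^{n+2}}+\|(2^{j(n+2)}u_j)_{j\ge J}\|_X+\|(2^{jn}\tilde A_jg_j)_{j\ge J}\|_X\Big),
\]
where $C$ depends on $K$ but not on $J$.
\end{lem}

\begin{proof}
Denote the sum in parentheses by $D$. For $\mu\ge1$ put $h_j=4^{-j}/\mu$ and
\[
V:=\|(2^{j(n+1)}A_2^{h_j}v_j)_{j\ge J}\|_X\le\mu^{1/2}\|v\|_{\bV^{n+1}}<\infty .
\]
Fix $t\le T$, multiply \eqref{Z} with $h=h_j$ by $2^{j(n+2)}$, and apply the It\^o isomorphism in $L^p(\ell^2)$, first to finitely many $j$. The square function of the stochastic integral in \eqref{Z} is at least $e^{-1}h_j^{1/2}A_2^{h_j}v_j(t)$. Integrating in $t$, we obtain
\[
\mu^{-1/2}V\le C\big\|\big(2^{j(n+2)}Z_j^{h_j}1_{t\le T}\big)_{j\ge J}\big\|_X .
\]
On the other hand, Lemma \ref{av}(i) and $h_j\le4^{-j}$ give
\[
|Z_j^{h_j}|\le e^{-4^j(T-t)}|G_j|+CM_tu_j+C4^{-j}M_t\tilde A_jg_j+CK2^jh_jM_tM_xA_2^{h_j}v_j .
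\]
By \eqref{term} and the maximal inequality,
\[
\mu^{-1/2}V\le CD+CK\mu^{-1}V,
\]
with $C$ independent of $\mu$. Choose $\mu$ so that $CK\mu^{-1/2}\le1/2$. Then $V\le C(K)D$. Finally, $A_jv_j\le C(\mu)M_tA_2^{h_j}v_j$ by Lemma \ref{av}(i).
\end{proof}

\begin{lem}\label{short}
For any $\delta,\eps>0$ there are $T_0>0$ and $C$ such that, if $T\le T_0$,
\[
\|u\|_{\bH^{n+2-\delta}}+\|v\|_{\bV^{n+1-\delta}}
\le\eps\big(\|u\|_{\bH^{n+2}}+\|v\|_{\bV^{n+1}}+\|f\|_{\bY^n}\big)+C\|G\|_{\bB^{n+2}} .
\]
\end{lem}

\begin{proof}
The blocks with $j\ge J$ contribute at most $2^{-J\delta}(\|u\|_{\bH^{n+2}}+\|v\|_{\bV^{n+1}})$. Fix $J$ with $2^{-J\delta}\le\eps$. For $j<J$ we use
\[
u_j(t)=E\Big[G_j+\int_t^Tf_j\,ds\,\Big|\,\sF_t\Big],\qquad
\int_0^Tv_j\,dW=G_j+\int_0^Tf_j\,ds-u_j(0).
\]
By the It\^o isomorphism and Lemma \ref{spaces}(ii), these blocks contribute at most
\[
C(J)\sum_{j<J}\big(\|G_j\|_{L^q(\Omega;L^p)}+[f_j]_1\big)
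\le C(J)\big(\|G\|_{\bB^{n+2}}+T^{1/r'}\|f\|_{\bY^n}\big).
\]
It remains to take $T_0$ small.
\end{proof}

\section{A stochastic Banach space}

\begin{defn}
We write $u\in\sH^{n+2}$ if $u\in\bH^{n+2}$ and \eqref{bsde} holds for some $(v,f,G)\in\bV^{n+1}\times\bY^n\times\bB^{n+2}$. We then set
\[
\|u\|_{\sH^{n+2}}:=\|u\|_{\bH^{n+2}}+\|v\|_{\bV^{n+1}}+\|f\|_{\bY^n}+\|G\|_{\bB^{n+2}} .
\]
\end{defn}

By uniqueness of the decomposition of the semimartingales $(u,\vf)$, the triple $(v,f,G)$ is determined by $u$. We call $v$ the diffusion term and $f$ the drift term of $u$.

\begin{thm}\label{banach}
The space $\sH^{n+2}$ is complete, and it is continuously embedded in $L^q(\Omega;C([0,T];B^{n+2-2/q}_{p,q}))$.
\end{thm}

\begin{proof}
By \eqref{pair}, the relations \eqref{weak} define a closed subspace of the Banach space $\bH^{n+2}\times\bV^{n+1}\times\bY^n\times\bB^{n+2}$. The embedding is Lemma \ref{trace}.
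\end{proof}

\begin{lem}\label{heat}
For elementary $g$ and $G$ there is a process $u$, belonging to $\sH^{n+2}_{p,q}$ for all $p,q,n$, with drift term $\Delta u+g$ and terminal value $G$.
\end{lem}

\begin{proof}
By linearity we may assume that $(g,G)=1_A(g^0,G^0)$ with $(g^0,G^0)$ deterministic. Here either $g^0=0$, or $G^0=0$, $g^0=1_{(s_1,s_2]}\vf$ and $A\in\sF_{s_1}$. Let $U\in C([0,T];\sS)$ solve $-U_t=\Delta U+g^0$, $U(T)=G^0$. Write
\[
\eta_t=E[1_A|\sF_t]=\eta_0+\int_0^tz\,dW .
\]
Then $u=\eta U$ has diffusion term $zU$ and the required drift term. The random variable $\int_0^T|z|^2dt$ has all moments, and $\sup_t|P_jU|\le C_N2^{-jN}(1+|x|)^{-d}$ for every $N$. Hence Lemma \ref{spaces}(ii) gives $zU\in\bV^{n+1}$.
\end{proof}

\section{$L^p$ solutions of BSPDEs}

\subsection{Assumptions and the notion of solution}

Fix constants $\lambda,\Lambda>0$ and a nondecreasing function $\kappa$ with $\kappa(0+)=0$. Let $b_B$ denote the mean of $b$ over a ball $B$. The VMO condition we use is
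\begin{equation}\label{vmo}
|b|\le\Lambda,\qquad \frac1{|B|}\int_B|b-b_B|\,dx\le\kappa(R)\quad\text{for every ball $B$ of radius $R$}.
\end{equation}
We call $b$ \emph{$n$-regular} in the following cases:
\begin{itemize}
\item $n=0$ and \eqref{vmo} holds;
\item $n$ is a nonzero integer and $\|b\|_{C^{|n|-1,1}}\le\Lambda$;
\item $n$ is not an integer and $\|b\|_{C^{|n|+\gamma}}\le\Lambda$, where $\gamma>0$ is fixed and $|n|+\gamma$ is not an integer.
\end{itemize}
The last two conditions are those of \cite{DQT,Kr99}. They imply \eqref{vmo} with a suitable $\kappa$.

\begin{ass}[super-parabolicity]\label{a1}
The fields $a=a^*$, $\sigma$ and $\nu$ are jointly measurable for the predictable and Borel $\sigma$-algebras, are bounded by $\Lambda$, and satisfy $a-\frac12\sigma\sigma^*\ge\lambda I$.
\end{ass}

\begin{ass}\label{a2}
The entries of $a(t,\cdot)$ are $n$-regular for all $(\omega,t)$.
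\end{ass}

\begin{ass}\label{a3}
One of the following holds.

(A) The exponents satisfy \eqref{low}, $\nu=0$, and the entries of $\sigma(t,\cdot)$ are $n$-regular for all $(\omega,t)$.

(B) For all $(\omega,t)$ we have $\|\sigma(t,\cdot)\|_{\cB^\beta_{p_0}}+\|\nu(t,\cdot)\|_{\cB^\beta_{p_0}}\le\Lambda$, where
\begin{equation}\label{beta}
p\le p_0\le\infty,\qquad \beta\ge n+\theta,\qquad\beta>n,\qquad \beta-d/p_0>\max\{0,-n\}.
\end{equation}
\end{ass}

\begin{ass}\label{a4}
We have $F(u,v,t)=F_0(t)+F_1(u,v,t)$ with $F_0\in\bY^n$. For $(u,v)\in H^{n+2}_p\times H^{n+1}_p$, the process $F_1(u,v,\cdot)$ is predictable and $H^n_p$-valued, and $F_1(0,0,\cdot)=0$. For every $\eps>0$ there is a constant $\varrho(\eps)$ such that
\begin{multline*}
\|F_1(u,v,t)-F_1(\bar u,\bar v,t)\|_{n,p}
\le\eps\big(\|u-\bar u\|_{n+2,p}+\|v-\bar v\|_{n+1,p}\big)\\
+\varrho(\eps)\big(\|u-\bar u\|_{n,p}+\|v-\bar v\|_{n,p}\big).
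\end{multline*}
If \eqref{low} fails, $F_1$ does not depend on $v$.
\end{ass}

\begin{rmk}
If $\theta>0$ and $n>-\theta/2$, then (B) allows $p_0=\infty$ and $\beta=n+\theta$. For $p=q>2$ and $n=0$ this is the class $C^{1-2/p}$. In case (A), a term $\nu v$ can be included in $F_1$. Some restriction on the dependence of $F$ on $v$ is unavoidable when $\theta>0$, since by Theorem \ref{nec} even a term $\nu(x)v$ with bounded continuous $\nu$ may destroy the estimate. We return to this point in Section 6.2.
\end{rmk}

\begin{defn}
A solution of \eqref{eq} is an element $u\in\sH^{n+2}$ with $u(T)=G$ whose diffusion term $v$ and drift term $f$ satisfy $f=au_{xx}+\sigma v_x+\nu v+F(u,v,\cdot)$ in $\bY^n$.
\end{defn}

Lemmas \ref{comm1} and \ref{comm2} below show that all the products are defined in $\bY^n$.

\subsection{The case of space-invariant leading coefficients}

What we need from this case is a bound at a single point and a single frequency. Its constants depend on the coefficients only through $\lambda$ and $\Lambda$, so we can later freeze them differently for each $(j,x)$. Put $\Phi_j(y)=2^{jd}(1+2^j|y|)^{-2d-2}$.

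\begin{lem}\label{frozen}
Let $\bar a(t),\bar\sigma(t)$ be independent of $x$ and satisfy Assumption \ref{a1}. Let $u\in\sH^{n+2}$ and $j\ge1$, and put $g=f_j-\bar a(u_j)_{xx}-\bar\sigma(v_j)_x$. Then for every $(t,x)\in[0,T]\times\bR^d$, almost surely,
\[
|u_j(t,x)|^r\le C\,E[Y^r|\sF_t],
\]
where
\[
Y=e^{-c4^j(T-t)}\,\Phi_j*|G_j|(x)+\int_t^Te^{-c4^j(s-t)}\,\Phi_j*|g(s)|(x)\,ds .
\]
The constants $c,C>0$ depend only on $d,m,r,\lambda,\Lambda$.
\end{lem}

\begin{proof}
For $s\in[t,T]$ put
\[
\eta_s=\int_t^s\bar\sigma\,dW,\qquad Q_s=\int_t^s\big(\bar a-\tfrac12\bar\sigma\bar\sigma^*\big)\,d\tau .
\]
Let $K_s$ be the kernel of the Fourier multiplier
\[
\big(\chi(2^{-j-1}\xi)-\chi(2^{2-j}\xi)\big)\exp\big(\sqrt{-1}\,\xi\cdot\eta_s-\xi\cdot Q_s\xi\big).
\]
Then $K_t*u_j=u_j$, and It\^o's formula gives $dK_s=\bar a(K_s)_{xx}\,ds+\bar\sigma^{il}(K_s)_{x^i}\,dW^l_s$.

The multiplier is supported in $2^{j-2}\le|\xi|\le2^{j+2}$, and $\lambda(s-t)I\le Q_s\le C(s-t)I$. Rescaling and integrating by parts in $\xi$, we find for $l=0,1,2$
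\begin{equation}\label{kernel}
|D^lK_s(y)|\le C2^{jl}e^{-2c4^j(s-t)}\Phi_j(y+\eta_s)\le C2^{jl}\,\Xi\,e^{-c4^j(s-t)}\Phi_j(y),
\end{equation}
where $\Xi=\sup_se^{-c4^j(s-t)}(1+2^j|\eta_s|)^{2d+2}$. The BDG inequality on the intervals $[t,(t+i4^{-j})\wedge T]$ gives, for every $N\ge1$,
\[
E[\Xi^N|\sF_t]\le C_N\sum_{i\ge1}e^{-cN(i-1)}i^{(d+1)N}\le C_N' .
\]

Apply It\^o's product rule to $K_s(x-y)u_j(s,y)$ and integrate in $y$. By \eqref{bern} and Lemmas \ref{spaces}(ii) and \ref{trace}, the random variables
\[
\sup_s|u_j(s,y)|,\qquad\|v_j(\cdot,y)\|_{L^2(0,T)},\qquad\|f_j(\cdot,y)\|_{L^1(0,T)}
\]
are bounded in $L^q(\Omega)$ uniformly in $y$. In view of \eqref{kernel}, the stochastic integrands therefore lie in $L^1(\Omega\times\bR^d;L^2(t,T))$, and the drift is integrable. So the stochastic Fubini theorem \cite{Ve} applies, and the resulting stochastic integral is a martingale.

The drift of $K_s*u_j(s)$ equals
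\[
-K_s*f_j+\bar a(K_s)_{xx}*u_j+\bar\sigma^{il}(K_s)_{x^i}*v_j^l=-K_s*g .
\]
Hence
\[
u_j(t,x)=E\Big[K_T*G_j(x)+\int_t^TK_s*g(s)(x)\,ds\,\Big|\,\sF_t\Big].
\]
By \eqref{kernel}, $|u_j(t,x)|\le CE[\Xi Y|\sF_t]$. The conditional H\"older inequality finishes the proof.
\end{proof}

\subsection{The case of variable leading coefficients}

The following is our main result.

\begin{thm}\label{main}
Let $p,q\in(1,\infty)$ and $n\in\bR$, and let Assumptions \ref{a1}--\ref{a4} hold. For every $G\in L^q(\Omega,\sF_T;B^{n+2-2/q}_{p,q})$, BSPDE \eqref{eq} has a unique solution $u\in\sH^{n+2}$, and
\begin{equation}\label{est}
\|u\|_{\sH^{n+2}}\le C\big(\|F_0\|_{\bY^n}+\|G\|_{\bB^{n+2}}\big).
\end{equation}
The constant depends only on $d,m,p,q,r,n$, an upper bound for $T$, and the parameters in the assumptions.
\end{thm}

\begin{rmk}
Recall that $\bH^n\subset\bY^n$. For $p=q>2$ and $n=0$, inequality \eqref{intro} follows from \eqref{est}, Theorem \ref{banach} and Lemma \ref{spaces}(v).

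For $p=q\le2$ we have $\bV^{n+1}\subset\bH^{n+1}$ and $H^{n+1}_p\subset B^{n+2-2/p}_{p,p}$. We thus obtain the solution and the estimate of \cite[Theorem 5.5]{DQT}, with a larger terminal space when $p<2$, and with VMO in place of uniform continuity when $n=0$.
\end{rmk}

The proof rests on two commutator estimates. The first concerns a fixed time.

\begin{lem}\label{comm1}
(i) There are numbers $\eps_j\downarrow0$, depending only on $d,\Lambda,\kappa$, such that \eqref{vmo} implies
\[
\int_{\bR^d}\phi_j(x-y)\,|b(y)-b_{B(x,2^{-j})}|\,dy\le\eps_j,\qquad x\in\bR^d .
\]

(ii) If $b$ is $n$-regular, then $\|bw\|_{n,p}\le C\|w\|_{n,p}$. Moreover, for every $\eps>0$ there are $J$ and $C$, independent of $b$, such that
\[
\|(2^{jn}[P_j,b]w)_{j\ge J}\|_{L^p(\ell^2)}\le\eps\|w\|_{n,p}+C\|w\|_{n-1,p}.
\]
\end{lem}

\begin{proof}
(i) Split the integral at $|x-y|=R2^{-j}$. This gives the assertion with
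\[
\eps_j=C\inf_{R\ge1}\big(R^{2d}\kappa(R2^{-j})+R^{-1}\big).
\]

(ii) The multiplier bound is trivial for $n=0$, and is \cite[Lemma 5.2]{Kr99} otherwise. Write $b=b^\flat+b^\sharp$ with $b^\flat=S_Nb$. For $j\ge J\ge N+4$, the Fourier supports show that $[P_j,b^\flat]w=[P_j,b^\flat]\tilde P_jw$. Since $|b^\flat_x|\le C2^N$, this is bounded by $C2^{N-j}\phi_j*|\tilde P_jw|$. So $b^\flat$ contributes at most $C2^{N-J}\|w\|_{n,p}$. We now treat $b^\sharp$, choosing first $N$ and then $J$ large.

Let $n=0$. On balls of radius at most $2^{-N}$, the mean oscillation of $b^\sharp$ is at most $C\kappa(2^{-N})$. By (i), the mean of $|b^\sharp|$ is at most $C\eps_N$ on balls of radius $2^{-N}$, and hence on all larger balls. Thus $\|b^\sharp\|_{BMO}\to0$ as $N\to\infty$, and \eqref{crw} applies.

Let $n\ne0$. Then $\|b^\sharp\|_\infty\to0$, which takes care of the terms $b^\sharp w_j$. The terms $P_j(b^\sharp w)$ with $j\ge J$ contribute at most $C\|(1-S_{J-2})(b^\sharp w)\|_{n,p}$. There are three cases.

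If $n$ is not an integer, then $b^\sharp\to0$ in $C^{|n|+\gamma'}$ for small $\gamma'>0$, and the multiplier bound suffices. If $n$ is a positive integer, the Leibniz rule gives
\[
\|b^\sharp w\|_{n,p}\le C\|b^\sharp\|_\infty\|w\|_{n,p}+C\|w\|_{n-1,p}.
\]
If $n$ is a negative integer, the same rule gives
\[
\|b^\sharp(1-S_{J-2})\vf\|_{-n,p'}\le C\big(\|b^\sharp\|_\infty+2^{-J}\big)\|\vf\|_{-n,p'},
\]
and we conclude by duality.
\end{proof}

The number $\theta$ enters through the next lemma. A block of $v$ at frequency $2^k$ is controlled only in the mean over time windows of length $4^{-k}$. Multiplication by a block of $\sigma$ at a higher frequency $2^j$ exposes it to the shorter windows of length $4^{-j}$. This costs a factor $2^{(j-k)\theta}$, and we show that summation over $j$ costs nothing more.

\begin{lem}\label{core}
Let $\vartheta>0$, $\vartheta\ge\theta$ and $k\ge0$. Let $g$ and $b_j$, $j>k$, be measurable fields. Suppose that
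\[
\|b_j(t,\cdot)\|_{L^p(Q)}\le2^{-(j-k)\vartheta}|Q|^{1/p}
\]
for all $(\omega,t)$ and all dyadic cubes $Q$ of side $2^{-k}$. Then, with $C$ independent of $k$,
\[
\big\|\big(\tilde A_j(b_j\cdot(\phi_k*|g|))\big)_{j>k}\big\|_X\le C\|A_kg\|_X .
\]
\end{lem}

\begin{proof}
Decreasing $\vartheta$ if necessary, we may write $\vartheta=1-2/\rho$ with $2<\rho<\infty$ and $\rho\ge\max\{p,q\}$. Fix $\omega$ and put $h=4^{-k-1}$. Define
\[
\mu_Q(s)=|Q|^{1/p}\inf_Q\phi_k*|g(s)|,\qquad
N_Q(t)=\big\|\big(\tilde A_j(b_j\cdot(\phi_k*|g|))(t)\big)_{j>k}\big\|_{L^p(Q;\ell^2)},
\]
and $N=(\sum_QN_Q^p)^{1/p}$. By \eqref{phi}, the values of $\phi_k*|g(s)|$ on $Q$ are comparable. Since $r\le\min\{2,p\}$, Minkowski's inequality yields
\[
N_Q(t)^r\le C\sum_{j>k}2^{-(j-k)\vartheta r}\,4^j\int_t^{t+4^{-j}}\mu_Q^r\,ds
\le C2^{k\vartheta r}\int_t^{t+h}(s-t)^{\frac{\vartheta r}2-1}\mu_Q(s)^r\,ds .
\]
The last expression is a fractional integral of order $\vartheta r/2=r/2-r/\rho$. As $2/r>1$, the Hardy--Littlewood--Sobolev theorem shows that it maps $L^{2/r}(\bR)$ to $L^{\rho/r}(\bR)$. Hence, for $I=[\tau,\tau+h]$,
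\[
\|N_Q\|_{L^\rho(I)}\le C2^{k\vartheta}\|\mu_Q\|_{L^2(\tau,\tau+2h)} .
\]
For every $t'\in I-h$, the interval $[t',t'+4^{-k}]$ contains $[\tau,\tau+2h]$. Therefore
\[
\|\mu_Q\|_{L^2(\tau,\tau+2h)}\le2^{-k}\|\phi_k*A_kg(t')\|_{L^p(Q)} .
\]
Now use H\"older's inequality ($q\le\rho$) and Minkowski's inequality ($p\le\rho$):
\[
\|N\|_{L^q(I)}\le h^{\frac1q-\frac1\rho}\Big(\sum_Q\|N_Q\|^p_{L^\rho(I)}\Big)^{1/p}
\le Ch^{\frac1q}\,2^{k(\frac2\rho+\vartheta-1)}\|A_kg(t')\|_p
=Ch^{\frac1q}\|A_kg(t')\|_p .
\]
Raise this to the power $q$, average over $t'\in I-h$, sum over $\tau\in h\mathbb Z$, and take expectations.
\end{proof}

\begin{lem}\label{comm2}
Let $b$ be a bounded predictable field with $\|b(t,\cdot)\|_{\cB^\beta_{p_0}}\le\Lambda$, where \eqref{beta} holds. Then $b$ is H\"older continuous in $x$, uniformly in $(\omega,t)$. For $w\in\bV^n$, the limit $bw:=\lim_Nb\,S_Nw$ exists in $\bY^n$. Moreover, for some $\delta\in(0,1)$,
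\[
\|bw\|_{\bY^n}\le C\|w\|_{\bV^n},\qquad
\|(2^{jn}\tilde A_j[P_j,b]w)_j\|_X\le C\|w\|_{\bV^{n-\delta}} .
\]
\end{lem}

\begin{proof}
Put $\alpha=\beta-d/p_0$ and $\alpha_0=\min\{\alpha,1/2\}$, and fix $\delta$ with $0<2\delta<\min\{\alpha_0,\alpha+n\}$. By \eqref{bern} and H\"older's inequality on cubes of side $2^{-j}$, we have $\|P_jb\|_\infty\le C2^{-j\alpha}$. In particular $b$ is bounded in $C^{\alpha_0}$. We claim that
\begin{equation}\label{claim}
\|(2^{jn}\tilde A_j[P_j,b]w_k)_j\|_X\le C2^{k(n-2\delta)}\|A_kw_k\|_X,\qquad k\ge0 .
\end{equation}

If $j\le k-4$, then $[P_j,b]w_k=P_j((b-S_{k-4}b)w_k)$, which is bounded by $C2^{-k\alpha}\phi_j*|w_k|$. If $|j-k|\le3$, the H\"older continuity of $b$ gives $|[P_j,b]w_k|\le C2^{-k\alpha_0}\phi_j*|w_k|$. By Lemma \ref{av}(ii), these two groups of terms contribute at most
\[
C\Big(\sum_{j\le k-4}2^{jn-k\alpha}+2^{k(n-\alpha_0)}\Big)\|A_kw_k\|_X\le C2^{k(n-2\delta)}\|A_kw_k\|_X .
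\]

If $j\ge k+4$, then $[P_j,b]w_k=P_j((\tilde P_jb)w_k)$. By \eqref{bern},
\[
\tilde A_j[P_j,b]w_k\le CM_x\tilde A_j\big(\tilde P_jb\cdot(\phi_k*|w_k|)\big).
\]
For a cube $Q$ of side $2^{-k}$, H\"older's inequality gives
\[
2^{jn}|Q|^{-1/p}\|\tilde P_jb\|_{L^p(Q)}\le C2^{jn+kd/p_0-j\beta}=C2^{k(n-\alpha)}2^{-(j-k)(\beta-n)} .
\]
By the maximal inequality and Lemma \ref{core} with $\vartheta=\beta-n$, these terms contribute at most $C2^{k(n-\alpha)}\|A_kw_k\|_X$. This proves \eqref{claim}.

Suppose that $w$ has finitely many nonzero blocks. Summing \eqref{claim} over $k$ gives the commutator estimate, and the identity $P_j(bw)=bw_j+[P_j,b]w$ gives the product estimate. The general case follows from Lemma \ref{spaces}(i) and (iii).
\end{proof}

When $p=q\ge2$ and $n\ge0$, Lemma \ref{spaces}(v) shows that $bw$ is the ordinary product of two functions.

\begin{proof}[Proof of Theorem \ref{main}]
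Until Step 4 we assume $T\le1$.

\emph{Step 1. The a priori estimate.} For $u\in\sH^{n+2}$ put $g=f-au_{xx}-\sigma v_x$ and $\cN=\|u\|_{\bH^{n+2}}+\|v\|_{\bV^{n+1}}$. By Lemmas \ref{spaces}, \ref{comm1} and \ref{comm2},
\begin{equation}\label{bdd}
\|au_{xx}+\sigma v_x\|_{\bY^n}\le C\cN .
\end{equation}
We show that, for small $T$,
\begin{equation}\label{apriori}
\|u\|_{\sH^{n+2}}\le C\big(\|g\|_{\bY^n}+\|G\|_{\bB^{n+2}}\big).
\end{equation}

The blocks of the drift term are
\begin{equation}\label{block}
f_j=a(u_j)_{xx}+\sigma(v_j)_x+R_j,\qquad R_j:=[P_j,a]u_{xx}+[P_j,\sigma]v_x+P_jg .
\end{equation}
For $J\ge1$ put $\cR_J=\|(2^{jn}\tilde A_jR_j)_{j\ge J}\|_X$.

Fix $j\ge J$ and $x$. Let $\bar a(s),\bar\sigma(s)$ be the means of $a(s,\cdot),\sigma(s,\cdot)$ over $B(x,2^{-j})$. They satisfy Assumption \ref{a1} by Jensen's inequality. In both cases of Assumption \ref{a3}, $a$ and $\sigma$ satisfy a condition of the form \eqref{vmo}. Since $\Phi_j(y)(1+2^j|y|)^{d+1}=\phi_j(y)$, it follows from \eqref{phi}, \eqref{bern} and Lemma \ref{comm1}(i) that
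\[
\Phi_j*\big|f_j-\bar a(u_j)_{xx}-\bar\sigma(v_j)_x\big|(x)\le C\phi_j*\Gamma_j(x),\qquad
\Gamma_j:=\eps_J\big(4^j|u_j|+2^j|v_j|\big)+|R_j| .
\]
Lemmas \ref{frozen} and \ref{av}(i) now give $|u_j(t,x)|^r\le CE[Y_j(t,x)^r|\sF_t]$, where
\[
Y_j:=e^{-c4^j|T-t|}\phi_j*|G_j|+4^{-j}M_tM_x\tilde A_j\Gamma_j .
\]
The frozen coefficients no longer appear in this bound. For each $t$, conditional expectation is a contraction on $L^{q/r}(\Omega;L^{p/r}(\ell^{2/r}))$. Hence \eqref{term} and the maximal inequality yield
\[
\|(2^{j(n+2)}u_j)_{j\ge J}\|_X\le C\|(2^{j(n+2)}Y_j)_{j\ge J}\|_X
\le C\big(\|G\|_{\bB^{n+2}}+\eps_J\cN+\cR_J\big).
\]
By \eqref{block}, Lemma \ref{vest} applies with $g_j=C4^j\phi_j*|u_j|+|R_j|$. Therefore
\begin{equation}\label{high}
\|(2^{j(n+2)}u_j)_{j\ge J}\|_X+\|(2^{j(n+1)}A_jv_j)_{j\ge J}\|_X
\le C_0\big(\|G\|_{\bB^{n+2}}+\eps_J\cN+\cR_J\big),
\end{equation}
where $C_0$ is independent of $J$.

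Let $\delta$ be as in Lemma \ref{comm2} in case (B), and let $\delta=1$ in case (A). Put
\[
L=\|u\|_{\bH^{n+2-\delta}}+\|v\|_{\bV^{n+1-\delta}} .
\]
We estimate the commutator with $a$ by Lemma \ref{comm1}(ii), since $(g_j)\mapsto(\tilde A_jg_j)$ is bounded on $X$. For the commutator with $\sigma$ we use Lemmas \ref{comm1}(ii) and \ref{spaces}(iv) in case (A), and Lemma \ref{comm2} in case (B). Thus, for any $\eps>0$ and all large $J$,
\[
\cR_J\le\|g\|_{\bY^n}+\eps\cN+C(\eps)L .
\]
Choose $\eps$ and then $J$ so that $C_0(\eps+\eps_J)\le1/2$. The blocks with $j<J$ contribute at most $2^{J\delta}L$ to $\cN$. Since $\cN<\infty$, \eqref{high} and \eqref{bdd} give
\[
\|u\|_{\sH^{n+2}}\le C\big(\|g\|_{\bY^n}+\|G\|_{\bB^{n+2}}+L\big).
\]
The constant does not depend on $T\le1$. So Lemma \ref{short} yields \eqref{apriori} for small $T$.

\emph{Step 2. The linear equation.} For $\tau\in[0,1]$ put $a_\tau=\tau a+(1-\tau)I$ and $\sigma_\tau=\tau\sigma$. These coefficients satisfy our assumptions uniformly in $\tau$. The operators
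\[
\mathcal T_\tau:\sH^{n+2}\to\bY^n\times\bB^{n+2},\qquad
u\mapsto\big(f-a_\tau u_{xx}-\sigma_\tau v_x,\ u(T)\big),
\]
are bounded and affine in $\tau$. By \eqref{apriori} they are bounded below uniformly in $\tau$. The range of $\mathcal T_0$ is therefore closed, and it is dense by Lemmas \ref{heat} and \ref{spaces}(iii). By the method of continuity, $\mathcal T_1$ is an isomorphism.

\emph{Step 3. The semi-linear equation.} On the nonempty closed set $\{u\in\sH^{n+2}:u(T)=G\}$ define
\[
\Psi(u)=\mathcal T_1^{-1}\big(\nu v+F(u,v,\cdot),\,G\big).
\]
Assumption \ref{a4} and Lemmas \ref{spaces} and \ref{comm2} give, for every $\eps>0$,
\[
\|\Psi(u)-\Psi(\bar u)\|_{\sH^{n+2}}
\le\eps\|u-\bar u\|_{\sH^{n+2}}+C(\eps)\big(\|u-\bar u\|_{\bH^{n+1}}+\|v-\bar v\|_{\bV^n}\big).
\]
By Lemma \ref{short}, $\Psi$ is a contraction when $T\le T_0$, where $T_0$ does not depend on $F_0$ or $G$. The same estimates show that its fixed point satisfies
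\[
\|u\|_{\sH^{n+2}}\le\tfrac12\|u\|_{\sH^{n+2}}+C\big(\|F_0\|_{\bY^n}+\|G\|_{\bB^{n+2}}\big).
\]
This proves the theorem for $T\le T_0$.

\emph{Step 4. Arbitrary $T$.} Divide $[0,T]$ into intervals of length at most $T_0$ and solve backward. By Theorem \ref{banach}, the value at each left endpoint is an admissible terminal value for the next interval, with a controlled norm. Restriction to a subinterval does not increase the norms of $\bH^{n+2}$, $\bV^{n+1}$ and $\bY^n$, and each of these norms is at most the sum of the norms of the restrictions. Existence, uniqueness and \eqref{est} follow.
\end{proof}

\begin{cor}\label{cons}
Let $F_1=0$, and let the hypotheses of Theorem \ref{main} hold for two triples $(p,q,n)$. Then the two solutions coincide.
\end{cor}

\begin{proof}
Repeat Steps 2--4 in the intersections of the corresponding spaces, normed by the sums of the norms. The estimates are obtained by addition. Elementary data are dense in the intersections, because the approximation in Lemma \ref{spaces}(iii), and the analogous one for $G$, can be made in two norms at once. Lemma \ref{heat} solves the heat equation in both spaces. We thus obtain a solution in the intersection, and it equals each of the two solutions by uniqueness.
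\end{proof}

\section{Two related topics}

\subsection{Sharpness of the condition on $\sigma$ and $\nu$}

In this subsection $G=0$, and $F$ does not depend on $(u,v)$. An \emph{$L^2$ solution} is a solution in $\sH^2_{2,2}$, the products being the ordinary ones. Since $\bV^1_{2,2}=\bH^1_{2,2}$, this is the usual strong solution, and the notion makes sense for all bounded coefficients. We consider the following property, which concerns the first unknown only.

\begin{itemize}
\item[(E)] There is a constant $C$ such that, for every $F\in\bH^n_{p,q}\cap\bH^0_{2,2}$, every $L^2$ solution of \eqref{eq} satisfies $\|u\|_{\bH^{n+2}_{p,q}}\le C\|F\|_{\bH^n_{p,q}}$.
\end{itemize}

\begin{thm}\label{nec}
Let $\theta>0$ and $n+\theta>0$, and let Assumptions \ref{a1} and \ref{a2} hold. Suppose that $a$ is deterministic and that $\sigma,\nu$ depend on $x$ only. If $p>q$, suppose also that $\sigma$ and $\nu$ have a common period in $\bR^d\setminus\{0\}$.

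(i) Property (E) implies $\sigma,\nu\in\cB^{n+\theta}_p$.

(ii) If $n+\theta-d/p>\max\{0,-n\}$, then (E) holds if and only if $\sigma,\nu\in\cB_p^{n+\theta}$.
\end{thm}

For $p=q$ and $n=0$, the hypothesis of (ii) reads $p>d+2$.

\begin{proof}
\emph{Step 1. Explicit solutions.} Fix $l\le m$, $\vf\in C_c^\infty$, $y\in\bR^d$ and $j\ge0$. Put $K=1$ if $q\ge p$, and $K=4^j$ if $p>q$. Let $\vf_1=\vf(\cdot-y)$. Let $\vf_2,\dots,\vf_K$ be translates of $\vf_1$ by multiples of the period, chosen so that all the supports are disjoint. With $\tau=4^{-j}T/2$, define for $i\le K$
\[
I_i=((i-1)\tau,i\tau),\qquad h_i=\tau^{-1/2}1_{I_i},\qquad\eta^i_t=\int_0^th_i\,dW^l,\qquad
b_i=\sigma^{kl}(\vf_i)_{x^k}+\nu^l\vf_i .
\]
The functions $b_i$ are translates of $b_1$. Let $z\in W^{1,2}_2((0,T)\times\bR^d)$ solve the deterministic problem
\begin{equation}\label{z}
-z_t=az_{xx}+\sum_ih_i(t)b_i(x),\qquad z(T)=0 .
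\end{equation}
One may obtain $z$ as the expectation of the solution given by Theorem \ref{main} for $(p,q,n)=(2,2,0)$ and $\sigma=\nu=0$.

Take a smooth $\zeta_0$ with $\zeta_0=1$ on $[0,T/2]$ and $\zeta_0(T)=0$. Put $U=\sum_i\eta^i_t\vf_i$ and
\[
u=\zeta_0U+z,\qquad v^l=\sum_ih_i\vf_i,\qquad F=-\zeta_0'U-\zeta_0\,aU_{xx},
\]
the other components of $v$ being zero. Since $\sigma v_x+\nu v=\sum_ih_ib_i$, It\^o's formula shows that $u$ is an $L^2$ solution of \eqref{eq}.

The $\eta^i_t$ are centered Gaussian variables of variance at most one, and the $\vf_i$ have disjoint supports. Bounding $\|U\|_{n+2,p}$ by a Sobolev norm of integer order, we get $\|F\|_{\bH^n}\le CK^{1/p}$. As $z=Eu$, property (E) gives
\begin{equation}\label{zb}
\|z\|_{L^q(0,T;H^{n+2}_p)}\le CK^{1/p},
\end{equation}
with $C$ independent of $j$ and $y$.

\emph{Step 2. Regularity of $b_1$.} Take $\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$, and put $\zeta_i(t)=\zeta(t/\tau-i+1)$ for $1\le i\le K$. Testing \eqref{z} with $\zeta_i$ gives
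\[
\tau^{1/2}P_jb_i=\int_{I_i}\big(\zeta_i'P_jz-\zeta_iP_j(az_{xx})\big)\,dt .
\]
Since $|\zeta_i'|\le C4^j$, it follows that
\[
2^{jn}\tau^{1/2}\|P_jb_1\|_p\le C\int_{I_i}\|z\|_{n+2,p}\,dt\le C\tau^{1-1/q}\|z\|_{L^q(I_i;H^{n+2}_p)} .
\]
Sum the $q$th powers over $i$ and use \eqref{zb}. The result is
\[
2^{j(n+1-2/q)}K^{1/q-1/p}\|P_jb_1\|_p\le C .
\]
For both choices of $K$, this says that $2^{j(n+\theta)}\|P_jb_1\|_p\le C$. Hence the function $b_1$, which we now denote by $b[\vf,y]$, is bounded in $B^{n+\theta}_{p,\infty}$ uniformly in $y$.

\emph{Step 3. Regularity of the coefficients.} Choose $\vf=1$ on $[-1,2]^d$. The bounded function $\nu^l-b[\vf,y]$ vanishes on $y+[-1,2]^d$, so its $j$th block is $O(2^{-jN})$ on $y+[0,1]^d$ for every $N$. Thus $\nu^l\in\cB^{n+\theta}_p$. Next,
\[
\sigma^{kl}\vf(\cdot-y)=b[x^k\vf,y]-(x^k-y^k)\,b[\vf,y].
\]
The right side is bounded in $B^{n+\theta}_{p,\infty}$ uniformly in $y$, because functions in $C_c^\infty$ are multipliers of that space. The same localization gives $\sigma^{kl}\in\cB_p^{n+\theta}$. This proves (i).

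For the sufficiency in (ii), Assumption \ref{a3}(B) holds with $p_0=p$ and $\beta=n+\theta$. It also holds for the triple $(2,2,0)$, since $\sigma$ and $\nu$ are H\"older continuous. Now (E) follows from Theorem \ref{main} and Corollary \ref{cons}.
\end{proof}

\begin{rmk}
For small $c>0$, consider $a=I$ and
\[
\sigma^{11}(x)=c\sum_{j\ge1}j\,2^{-j(n+\theta)}\cos(2^jx^1),
\]
with all other entries of $\sigma$ and $\nu$ equal to zero. This function lies in $\cB^\beta_\infty$ for every $\beta\in(0,n+\theta)$, but not in $\cB^{n+\theta}_p$. So the condition $\beta\ge n+\theta$ in \eqref{beta} cannot be relaxed for any $(p,q,n)$ with $\theta>0$ and $n+\theta>0$.

For $n=0$ and $2<p=q\le d+2$, the necessary condition $\sigma\in\cB^\theta_p$ and the sufficient condition $\sigma\in\cB^\theta_{p_0}$, $p_0>d/\theta$, have the same smoothness but different integrability. We do not characterize individual coefficients in that range.
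\end{rmk}

\begin{cor}\label{counter}
Let $p=q>2$. Let $\kappa$ be increasing and concave, with $\kappa(0+)=0$ and $\limsup_{s\downarrow0}\kappa(s)/s^{1-2/p}=\infty$. Then there is a real function $\sigma$ with $|\sigma|\le1$ and $|\sigma(x)-\sigma(y)|\le\kappa(|x-y|)$, and there is a free term $F$, such that the $L^2$ solution of
\[
-du=\big(\Delta u+\sigma(x)v^1_{x^1}+F\big)\,dt-v\,dW,\qquad u(T)=0,
\]
does not belong to $\bH^2_{p,p}$. Here $F$ is the product of a continuous Gaussian martingale and a smooth deterministic function with compact support in $x$.
\end{cor}

\begin{proof}
Choose positive integers $j_1<j_2<\cdots$ with $2^{j_i\theta}\kappa(2^{-j_i})\ge4^i$, and put
\[
\sigma(x)=c\sum_{i\ge1}2^{-i}\kappa(2^{-j_i})\cos(2^{j_i}x^1).
\]
Concavity gives $\kappa(2^{-j})\min\{2,2^js\}\le2\kappa(s)$, so $\sigma$ has the required bounds when $c$ is small. Moreover, $P_{j_i}\sigma$ is the $i$th term of the series. Hence $2^{j\theta}\|P_j\sigma\|_{L^p([0,1]^d)}$ is unbounded.

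Take $\vf\in C_c^\infty$ equal to $x^1$ on $[-1,2]^d$. Carry out Step 1 above with $K=1$, $l=1$, $y=0$, and an arbitrary $h\in L^2(0,T/2)$ in place of $h_1$. The free term then has the stated form.

Suppose that $u\in\bH^2_{p,p}$ for every $h$. The map $h\mapsto z$ is continuous into $L^2((0,T)\times\bR^d)$, so by the closed graph theorem it is bounded into $L^p(0,T;H^2_p)$. This gives \eqref{zb}, and Step 2 shows that $\sigma\vf_{x^1}\in B^\theta_{p,\infty}$. Localizing as in Step 3, we find that $2^{j\theta}\|P_j\sigma\|_{L^p([0,1]^d)}$ is bounded, a contradiction.
\end{proof}

\subsection{Nonlinear dependence on $v$ for $p>2$}

Let $p=q>2$ and $n=0$. We show that the same H\"older exponent allows a general Lipschitz drift
\[
F(u,v,t,x)=H\big(t,x,u(x),u_x(x),v(x)\big).
\]
Put $H_0(t,x)=H(t,x,0,0,0)$ and $H_1(t,x,z)=H(t,x,0,0,z)-H_0(t,x)$.

\begin{thm}
Let Assumptions \ref{a1}, \ref{a2} and \ref{a3}(B) hold with $\nu=0$. Let $H$ be a predictable field which is uniformly Lipschitz in its last three arguments. Suppose that $H_0\in\bH^0$ and
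\[
|H_1(t,x,z)-H_1(t,y,z)|\le\Lambda|x-y|^{1-2/p}|z| .
\]
Then for every $G\in\bB^2$, BSPDE \eqref{eq} has a solution $u\in\sH^2$, and \eqref{intro} holds. The solution is unique among all predictable pairs $(u,v)$ with $u\in\bH^2$ and $[v]_2+[v_x]_2<\infty$.
\end{thm}

\begin{proof}
\emph{Step 1. A growth bound.} Let $v\in\bV^1$. We have $\int\psi_j=0$ for $j\ge1$ and $|H_1(t,x,z)|\le C|z|$. Hence, for all $j\ge0$,
\[
|P_j(H_1(\cdot,v))(x)|\le C2^{-j\theta}|v(x)|+C\int|\psi_j(y)|\,|v(x-y)-v(x)|\,dy .
\]
Insert $v=\sum v_k$. For $k<j$, use the mean value theorem together with \eqref{phi} and \eqref{bern}. This gives
\[
|P_j(H_1(\cdot,v))|\le C\sum_{k<j}2^{-(j-k)\theta}\phi_k*|v_k|+C\sum_{k\ge j}\big(|v_k|+\phi_j*|v_k|\big).
\]
By Lemmas \ref{core} and \ref{av}(ii),
\[
\|H_1(\cdot,v)\|_{\bY^0}\le C\sum_k(k+1)\|A_kv_k\|_X\le C\|v\|_{\bV^{1/2}} .
\]
Since $|F(u,v)-H_0-H_1(\cdot,v)|\le C(|u|+|u_x|)$, we conclude that
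\begin{equation}\label{growth}
\|F(u,v)\|_{\bY^0}\le C\big(\|H_0\|_{\bH^0}+\|u\|_{\bH^1}+\|v\|_{\bV^{1/2}}\big).
\end{equation}

\emph{Step 2. Iteration.} As in the proof of Theorem \ref{main}, it suffices to treat small $T$. Put $u^{(0)}=\mathcal T_1^{-1}(0,G)$ and $u^{(i+1)}=\mathcal T_1^{-1}(F(u^{(i)},v^{(i)}),G)$. By \eqref{growth} and Lemma \ref{short},
\[
\|u^{(i+1)}\|_{\sH^2}\le\tfrac12\|u^{(i)}\|_{\sH^2}+C\big(\|H_0\|_{\bH^0}+\|G\|_{\bB^2}\big).
\]
So the sequence is bounded in $\sH^2$ by a multiple of the norm of the data.

We prove convergence in a weighted $L^2$ space. Let $\varpi(x)=(1+|x|^2)^{-d}$; its first and second derivatives are bounded by $C\varpi$. By Lemma \ref{spaces}(v) and H\"older's inequality, $\bar u^{(i)}=\varpi(u^{(i+1)}-u^{(i)})$ belongs to $\sH^2_{2,2}$. It has zero terminal value, and we denote its diffusion term by $\bar v^{(i)}$. For $i\ge1$ it solves a linear equation with leading coefficients $a,\sigma$, bounded lower order coefficients, and a free term bounded by
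\[
C\big(|\bar u^{(i-1)}|+|\bar u_x^{(i-1)}|+|\bar v^{(i-1)}|\big).
\]
Theorem \ref{main} and Lemma \ref{short}, both with $p=q=2$, give for small $T$
\[
\|\bar u^{(i)}\|_{\sH^2_{2,2}}\le\tfrac12\|\bar u^{(i-1)}\|_{\sH^2_{2,2}} .
\]
Hence the iterates, with their diffusion and drift terms, converge in the weighted spaces to a solution. Along a subsequence all their blocks converge almost everywhere. Fatou's lemma then shows that the limit lies in $\sH^2_{p,p}$ with the same bound, which implies \eqref{intro}.

Finally, $\varpi$ times the difference of two solutions in the stated class belongs to $\sH^2_{2,2}$. The same weighted estimate shows that it vanishes.
\end{proof}

\end{document}
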